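\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Gaudin subalgebras and curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Gaudin hamiltonians exist on curves of every genus $g$, where they
depend on $g$ pairs of dynamical variables in a simple Lie algebra.
We prove a converse. Suppose that $n$ invariant quadratic hamiltonians
of Gaudin type Poisson commute, and that their leading terms satisfy
an explicit spanning condition. Then, up to gauge equivalence, they
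are the Hitchin--Gaudin hamiltonians of a unique, possibly singular,
$n$-pointed curve of arithmetic genus $g$. No spectral parameter or
Lax representation is assumed: the curve is cut out by quadrics built
from the coefficients of the hamiltonians. For $g\geq1$ and
$n\geq 2g+3$ every point of $\mathcal M_{g,n}$ occurs.
\end{abstract}
\subjclass[2020]{Primary 14H70; Secondary 14H10, 17B80, 81R12}
\maketitle

\section{Introduction}\label{sec-1}
Let $\g$ be a complex simple Lie algebra with adjoint group $G$ and
invariant form $(\ ,\ )$. The classical Gaudin hamiltonians
\[
H_i=\sum_{j\neq i}\frac{(S_i,S_j)}{z_i-z_j},\qquad i=1,\dots,n,
\]
are Poisson commuting functions of spins $S_1,\dots,S_n\in\g$, attached
to marked points on a rational curve. Aguirre, Felder and Veselov
studied how much of this geometry is forced by commutativity. They
found the following.
\begin{enumerate}
\item[(i)] In the span of the generators of the Kohno--Drinfeld Lie
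algebra, every abelian subalgebra of maximal dimension is a limit of
spans of Gaudin hamiltonians. These subalgebras form the moduli space
$\bar{\mathcal M}_{0,n+1}$ \cite{AFV1}.
\item[(ii)] For a Coxeter arrangement the limits form the
De Concini--Procesi wonderful model, but other abelian subalgebras
can occur \cite{AFV2}.
\end{enumerate}
The elliptic counterpart of this problem was proposed in \cite{CF}.
Here we treat all genera at once.

Fix $g\geq0$ and $n\geq4$, and put $U=\C^g$ and $E=\{1,\dots,n\}$.
Besides the spins we have dynamical variables $x=(x_a)\in\g\otimes U$
and $y=(y_a)\in\g\otimes U^*$. The Poisson bracket is
\[
\{F,F'\}=\Bigl(\frac{\partial F}{\partial y},\frac{\partial F'}{\partial x}\Bigr)
-\Bigl(\frac{\partial F'}{\partial y},\frac{\partial F}{\partial x}\Bigr)
-\sum_k\Bigl(S_k,\Bigl[\frac{\partial F}{\partial S_k},
\frac{\partial F'}{\partial S_k}\Bigr]\Bigr).
\]
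The moment map of the adjoint action is $\mu=\sum_a[x_a,y_a]+\sum_kS_k$.
Let $\cP$ be the Poisson algebra of $G$-invariant functions on
$\mu=0$ that are polynomial in $y,S$ and formal power series in $x$.
The \emph{degree} of a monomial is its degree in $(y,S)$. Its
\emph{order} is its degree in $(x,S)$ minus one. Orders add under the
bracket.

A \emph{Gaudin system} is an $n$-tuple of commuting elements
$H_i\in\cP$ of degree two such that $H_i$ vanishes when $S_i=0$. We
call its span a \emph{Gaudin subalgebra}. By invariance,
\[
H_i=(y,v_iS_i)+\text{terms of positive order},\qquad v_i\in U,
\]
where $v_iS_i$ stands for $S_i\otimes v_i$. We call $v=(v_1,\dots,v_n)$
the \emph{symbol}. It is \emph{admissible} if every subspace of $U$ of
codimension $c\geq1$ omits at least $2c+3$ of the $v_i$.

Two Gaudin systems are \emph{equivalent} if they are related by adding
to each $H_i$ a multiple of the Casimir $(S_i,S_i)$ and applying a
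gauge transformation $\exp\{F,\cdot\}$. Here $F\in\cP$ has degree one
and only terms of positive order. Such a transformation is a change of
the variables $x$ combined with $x$-dependent rotations of the spins.

A \emph{marked curve} is a reduced connected projective curve $C$ with
the following data: distinct smooth points $p_1,\dots,p_n$, at least
one on each irreducible component; a nonzero tangent vector at each
$p_i$; and an isomorphism $H^1(C,\cO_C)\cong U$. Let $z_i$ be a formal
coordinate at $p_i$ whose differential is $1$ on the tangent vector.
The \emph{symbol} of $C$ consists of the classes $v_i\in U$ of the
principal parts $1/z_i$. A marked curve carries a Gaudin system, its
\emph{Hitchin--Gaudin system}, which we recall in Section \ref{sec-3}.

Our main result says that there are no others.

\begin{theorem}\label{t-1}
Let $\g$ be any complex simple Lie algebra, $g\geq0$ and $n\geq4$. Every
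Gaudin system with admissible symbol is equivalent to the
Hitchin--Gaudin system of a marked curve. This gives a bijection
between equivalence classes of Gaudin systems with admissible symbol
and isomorphism classes of marked curves with admissible symbol. If
$n\geq2g+3$, every smooth marked curve has admissible symbol.
\end{theorem}

In particular the classification does not depend on $\g$. Rescaling
the $H_i$ corresponds to rescaling the tangent vectors. If we divide
by these rescalings and by $GL(U)$, the classes of Gaudin subalgebras
become pointed curves, and for $n\geq2g+3$ they include all of
$\mathcal M_{g,n}$.

The theorem is related to earlier work in three directions.
\begin{enumerate}
\item The passage from a curve to commuting hamiltonians is due to
Hitchin \cite{Hitchin}. For marked points and the relation with
Gaudin's model see \cite{Nekrasov,ER}, and for formulas in terms of
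loop groups see \cite{Felder,Abedin}. Enriquez \cite{Enriquez}
constructed a universal version in the genus $g$ analogue
$\mathfrak t_{g,n}$ of the Kohno--Drinfeld Lie algebra. Its flatness
is equivalent to Fay identities \cite{DS}. All these works start
from a curve.
\item Belavin and Drinfeld \cite{BD}, and in the dynamical case
Etingof and Varchenko \cite{EV}, classified solutions of the classical
Yang--Baxter equation and found curves of genus at most one. There the
unknown is already a function of a spectral parameter. In Theorem
\ref{t-1} only $n$ hamiltonians are given, and the spectral parameter
has to be constructed.
\item Polishchuk \cite{Pol} identified the moduli of curves with
nonspecial marked points with a moduli space of $A_\infty$-structures.
Our curves form an open part of his moduli space, and we use his form
of the Krichever correspondence.
\end{enumerate}

Section \ref{sec-2} shows that a marked curve is determined by its
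symbol and a finite set of numbers, which we call couplings. Section
\ref{sec-3} attaches a Gaudin system to every marked curve. In Section
\ref{sec-4} we prove Theorem \ref{t-2}, which implies Theorem
\ref{t-1} and gives the equations of the curve. Section \ref{sec-5}
applies this to $\mathfrak t_{g,n}$. We end with examples, including
Gaudin subalgebras that are not limits of those of smooth curves.

\section{Marked curves}\label{sec-2}
From now on $v$ is admissible, unless stated otherwise.

\subsection{Linear relations}
For $J\subset E$ let
\[
W_J=\Bigl\{w\in\C^J:\sum_{j\in J}w_jv_j=0\Bigr\}\subset\C^E,
\qquad W=W_E,\qquad W^k=W_{E\smallsetminus\{k\}}.
\]
Call $J$ \emph{$p$-redundant} if every subspace of $U$ of codimension
$c\geq1$ omits at least $2c+p$ of the $v_j$, $j\in J$. Removing
$d\leq3$ indices from $E$ leaves a $(3-d)$-redundant set. We say that
$J$ \emph{spans} if the $v_j$, $j\in J$, span $U$. A $0$-redundant set
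spans.

We use a theorem of Edmonds and Fulkerson \cite{EF}. Two matroids on
$J$ with rank functions $\rho_1,\rho_2$ have disjoint bases if and
only if, for all $T\subset J$,
\begin{equation}\label{e-EF}
|J\smallsetminus T|\geq\rho_1(J)-\rho_1(T)+\rho_2(J)-\rho_2(T).
\end{equation}

\begin{lemma}\label{l-rel}
Let $J$ be $1$-redundant.
\begin{enumerate}
\item[(i)] For each $i\in J$ there are $w,w'\in W_J$ with
$w_i=w'_i=1$ whose supports meet only in $i$.
\item[(ii)] $W_J$ is the sum of the subspaces $W_{J_1}$, taken over
the partitions $J=J_1\sqcup J_2$ into two spanning sets.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{e-EF}, $J\smallsetminus\{i\}$ contains two disjoint
bases. Expand $v_i$ in each of them.

(ii) Let $\lambda=(\lambda_j)$ be a linear form on $\C^J$ that is
nonzero on $W_J$. Then the vectors $(v_j,\lambda_j)$ span $U\oplus\C$.
Let $\rho_1$ be their rank function and $\rho_2$ that of the $v_j$,
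so that $\rho_1\geq\rho_2$. If $\rho_2(T)=g-c<g$, the right side of
\eqref{e-EF} is at most $2c+1$. If $\rho_2(T)=g$, it is at most $1$,
and it is $0$ for $T=J$. Thus \eqref{e-EF} holds, and $\rho_1$ has a
basis $J_1$ whose complement spans. The set $J_1$ also spans, and
$\lambda$ is nonzero on $W_{J_1}$.
\end{proof}

Consider the graded algebra
\[
B^0_J=\C\oplus W_J\oplus\C^J\oplus\C^J\oplus\cdots
\]
with coordinatewise multiplication. If $J$ is $1$-redundant, the map
$\Sym W_J\to B^0_J$ is onto by Lemma \ref{l-rel}(i). Let $I_J$ be its
kernel and $Q_J$ the quadratic part of $I_J$. We write $B^0=B^0_E$,
$Q=Q_E$ and $Q^k=Q_{E\smallsetminus\{k\}}$.

We view $\Sym W$ as a subalgebra of $\C[e_1,\dots,e_n]$, where the
$e_i$ are the standard basis of $\C^E$. Then $Q$ consists of the
$q=\sum q_{ij}e_ie_j$ for which the symmetric matrix $(q_{ij})$ has
zero diagonal and rows in $W$.

\begin{lemma}\label{l-quad}
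\begin{enumerate}
\item[(i)] If $J$ is $2$-redundant, then $Q_J$ generates $I_J$.
\item[(ii)] $Q=\sum_kQ^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We use Koszul homology, as in \cite{GL}. The minimal generators of
$I_J$ in degree $d\geq3$ are given by the middle homology of
\[
\Lambda^2W_J\otimes(B^0_J)_{d-2}\to W_J\otimes\C^J\to\C^J.
\]
The cycles form the space $\bigoplus_{i\in J}W_{J\smallsetminus\{i\}}$.
The boundary of $w\wedge w'\otimes u$ has $j$th component
$u_j(w_jw'-w'_jw)$.

Fix $i$, a partition $J\smallsetminus\{i\}=J_1\sqcup J_2$ into spanning
sets, and $w'\in W_{J_1}$. Choose $w\in W_{J_1\cup\{i\}}$ and
$u\in W_{J_2\cup\{i\}}$ with $w_i=u_i=1$. The boundary is then $w'$ in
position $i$ and zero elsewhere. By Lemma \ref{l-rel}(ii), applied to
$J\smallsetminus\{i\}$, every cycle is a boundary.

(ii) Let $\delta$ be a symmetric bilinear form on $W$ that annihilates
all $Q^k$. On $W^k$ it has the form
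$\delta(w,w')=\sum_{j\neq k}d^k_jw_jw'_j$. Lemma \ref{l-rel}(i) for
$E\smallsetminus\{k,l\}$ gives $d^k_j=d^l_j$ for $j\neq k,l$. Call this
number $d_j$. The form $\delta-\sum_j d_jw_jw'_j$ vanishes on each of
the $n\geq4$ distinct hyperplanes $W^k$, so it is zero. Hence $\delta$
annihilates $Q$.
\end{proof}

For a given $k$, choose $w^0\in W$ with $w^0_k=1$. The map
$\Sym^2W^k\to\C^{E\smallsetminus\{k\}}$ is onto. So for $w\in W^k$ we
can choose $q_w\in\Sym^2W^k$, linear in $w$, with $w^0w+q_w\in Q$. No
element of $Q$ involves $(w^0)^2$. Therefore
\begin{equation}\label{e-split}
Q=Q^k\oplus\{w^0w+q_w:w\in W^k\}.
\end{equation}

\subsection{The Krichever correspondence}
Put $K=\bigoplus_i\C((z_i))$ and $O=\bigoplus_i\C[[z_i]]$, and filter
$K$ by the maximal order of the poles. For a marked curve let
$B\subset K$ be the algebra of regular functions on
$C\smallsetminus\{p_1,\dots,p_n\}$. Then $B\cap O=\C$ and
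$K/(B+O)=U$. If the symbol is $v$, then $\gr B=B^0$.

Conversely, every subalgebra $B\subset K$ with $\gr B=B^0$ comes from a
marked curve with symbol $v$ \cite[Theorem A]{Pol}. The curve is
$\operatorname{Proj}$ of the Rees algebra of $B$, and $U$ is identified
with $\C^E/W$.

\begin{lemma}\label{l-flat}
Let $\pi\colon\Sym W\to K$ be an algebra homomorphism with
$\pi(w)\in(w_i/z_i)_i+O$ for $w\in W$. Suppose that for each $q\in Q$
the kernel of $\pi$ contains an element $\tilde q$ that differs from
$q$ by terms of lower degree. Then the $\tilde q$ generate the kernel.
The image $B$ satisfies $\gr B=B^0$, and its filtration is the image
of the filtration by degree.
\end{lemma}
\begin{proof}
Let $B'=\Sym W/(\tilde q:q\in Q)$, filtered by degree. Lemma
\ref{l-quad}(i) gives maps $B^0\to\gr B'\to\gr K$. The first is onto
and the composition is injective. Hence both are injective.
\end{proof}

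\subsection{Couplings}
A \emph{system of couplings} is a family of linear forms
$\varepsilon_k\in(W^k)^*$, $k\in E$, taken modulo the restrictions of a
single linear form on $W$. We represent it by a matrix
$(\alpha_{ki})_{k\neq i}$, so that
$\varepsilon_k(w)=\sum_{i\neq k}\alpha_{ki}w_i$. Two matrices give the
same couplings exactly when they are related by
\begin{equation}\label{e-triv}
\alpha_{ki}\mapsto\alpha_{ki}+b_i+\ell_k(v_i),\qquad b_i\in\C,\quad \ell_k\in U^*.
\end{equation}

On a marked curve with symbol $v$, choose functions $f_w\in B$ with
principal parts $w_i/z_i$, depending linearly on $w\in W$. They are
unique up to adding a linear form in $w$. The \emph{couplings of the
curve} are $\varepsilon_k(w)=f_w(p_k)$.

\begin{prop}\label{p-torelli}
A marked curve with symbol $v$ is determined up to isomorphism by its
couplings.
\end{prop}
\begin{proof}
Define $\pi\colon\Sym W\to B$ by $\pi(w)=f_w$. For $q\in Q$ the
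function $\pi(q)$ has at most simple poles. Hence
$\pi(q-\lambda(q))=\kappa(q)$ for unique $\lambda(q)\in W$ and
$\kappa(q)\in\C$.

In the decomposition \eqref{e-split}, the $k$th coordinate of
$\lambda(q)$ is $0$ on $Q^k$ and $\varepsilon_k(w)$ on $w^0w+q_w$. So
the $\varepsilon_k$ determine $\lambda$. Evaluating at $p_k$ expresses
$\kappa|_{Q^k}$ through $\varepsilon_k$ and $\lambda$. By Lemma
\ref{l-quad}(ii) this determines $\kappa$. Lemma \ref{l-flat} now
recovers the filtered algebra $B$ together with the identification
$\gr B=B^0$, and hence the marked curve.
\end{proof}

\section{A map to Gaudin systems}\label{sec-3}
\subsection{A formula for the bracket}
For each $l$, the variables $x,y$ and $S_k$, $k\neq l$, are coordinates
on $\mu=0$. It follows that an element $H_i\in\cP$ of degree two that
vanishes for $S_i=0$ lifts to a function on the unreduced space of the
form
\begin{equation}\label{e-lift}
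H_i=(y,X_i)+\sum_{k=1}^n(S_k,M_{ki}).
\end{equation}
Here $X_i\in\g\otimes U$ and $M_{ki}\in\g$ are equivariant functions of
$x$ and $S_i$, linear in $S_i$. Two such lifts differ by $(\mu,b)$ with
$b$ a function of the same kind as $M_{ki}$. Note that
\[
(\mu,b)=(y,[b,x])+\sum_k(S_k,b).
\]
By Schur's lemma, at $x=0$ we have
\begin{equation}\label{e-zero}
X_i=v_iS_i,\qquad M_{ki}=-\alpha_{ki}S_i .
\end{equation}
The numbers $\alpha_{ki}$, $k\neq i$, define the \emph{couplings of
the hamiltonians}. They do not depend on the lifts, by \eqref{e-triv}.

Let $D_i=\{H_i,\cdot\}$ on the unreduced space. Then $D_ix=X_i$, and
$D_iS_k=[M_{ki},S_k]$ for $k\neq i$.

\begin{lemma}\label{l-bracket}
For functions of the form \eqref{e-lift} and $i\neq j$,
\begin{multline}\label{e-bracket}
\{H_i,H_j\}=(y,D_iX_j-D_jX_i)\\
+\sum_{k=1}^n\bigl(S_k,\,D_iM_{kj}-D_jM_{ki}-[M_{ki},M_{kj}]\bigr).
\end{multline}
\end{lemma}
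\begin{proof}
Expand $D_iH_j$ by the Leibniz rule. Apart from the terms with
$D_iX_j$ and $D_iM_{kj}$, we get $(D_iy,X_j)+\sum_k(D_iS_k,M_{kj})$.
Here $D_iy=-\partial H_i/\partial x$ and
$D_iS_k=[M_{ki}+\delta_{ik}\theta,S_k]$, where $\theta$ is the gradient
of \eqref{e-lift} with respect to the argument $S_i$ of $X_i$ and the
$M_{ki}$. The $M_{ki}$ give the commutator terms. What remains is
\[
-\Bigl(\frac{\partial H_i}{\partial x},X_j\Bigr)-(\theta,[M_{ij},S_i])
=-(y,D_jX_i)-\sum_k(S_k,D_jM_{ki}).\qedhere
\]
\end{proof}

\subsection{The Hitchin--Gaudin system}
The following loop group construction is standard for smooth curves
\cite{Felder,Abedin}. We give a proof that also covers singular ones.

Take a marked curve and a linear section $\xi\colon U\to K$ of the
projection $K\to U$. Put $\gamma=\exp\xi(x)$. This is the transition
function of a versal formal deformation of the trivial $G$-bundle. Let
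$\eta(X)=\gamma^{-1}\partial_X\gamma$ for $X\in\g\otimes U$. With
coefficients in formal series in $x$, consider the sequence
\begin{equation}\label{e-exact}
0\to\g\to(\g\otimes B)\oplus(\g\otimes O)\oplus(\g\otimes U)\to\g\otimes K\to0
\end{equation}
with the maps
\[
c\mapsto(c,c,[c,x]),\qquad (L,N,X)\mapsto\gamma^{-1}L\gamma-N-\eta(X).
\]
It is a complex, because $\eta([c,x])=\gamma^{-1}c\gamma-c$. It is
exact at $x=0$, and hence exact.

So there is a unique triple $(L_i,N_i,X_i)$ such that $N_i$ vanishes at
$p_1$ and
\begin{equation}\label{e-lax}
\gamma^{-1}L_i\gamma-\eta(X_i)=-\frac{S_i}{z_i}+N_i .
\end{equation}
The polar term is placed in the $i$th summand of $K$. By uniqueness
the triple is equivariant and linear in $S_i$. Let $M_{ki}$ be the
value of $N_i$ at $p_k$, and define $H_i$ by \eqref{e-lift}.

\begin{prop}\label{p-hitchin}
These $H_i$ form a Gaudin system with the same symbol and couplings as
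the curve.
\end{prop}
\begin{proof}
Let $\tilde L_i$ denote either side of \eqref{e-lax}. Then
$\gamma^{-1}(D_i-L_i)\gamma=D_i-\tilde L_i$. For $i\neq j$ put
$\Omega=D_iL_j-D_jL_i-[L_i,L_j]\in\g\otimes B$, and define
$\tilde\Omega$ in the same way from $\tilde L_i,\tilde L_j$. Taking
commutators gives
\[
\gamma^{-1}\Omega\gamma-\tilde\Omega-\eta(D_iX_j-D_jX_i)=0.
\]
The polar part of $\tilde\Omega$ at $p_i$ is
$(D_jS_i+[S_i,M_{ij}])/z_i=0$, and likewise at $p_j$. Thus
$\tilde\Omega\in\g\otimes O$. By \eqref{e-exact} there is a $c$,
constant along the curve, with $\Omega=\tilde\Omega=c$ and
$D_iX_j-D_jX_i=[c,x]$.

Now take the value of $\tilde\Omega$ at $p_k$. For $k\neq i,j$ it is
$D_iM_{kj}-D_jM_{ki}-[M_{ki},M_{kj}]$. For $k=i,j$ it is the same
expression plus an element of $[S_k,\g]$, which is orthogonal to
$S_k$. So \eqref{e-bracket} gives $\{H_i,H_j\}=(\mu,c)$, which is zero
in $\cP$.

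Finally set $x=0$. Projecting \eqref{e-lax} to $\g\otimes U$ gives
$X_i=v_iS_i$. If $w\in W$ and all spins equal $S$, then
$\sum_iw_iL_i=-S\otimes f_w$ with $f_w$ as in Section \ref{sec-2}. For
$w\in W^k$, evaluation at $p_k$ gives $f_w(p_k)=\sum_i\alpha_{ki}w_i$.
\end{proof}

\begin{remark}
Let $\phi$ be a Higgs field with simple poles on the bundle defined by
$\gamma$, with expansions $(S_k/z_k+\phi_k+\cdots)dz_k$. Define $y$ by
$(y,X)=\sum_k\operatorname{Res}_{p_k}(\phi,\eta(X))$. Pairing
\eqref{e-lax} with $\phi$ and using the residue theorem gives
$H_i=(S_i,\phi_i)=\operatorname{Res}_{p_i}(\phi,\phi)/(2\,dz_i)$. These
are the usual quadratic Hitchin hamiltonians at the marked points.
\end{remark}

\section{From Gaudin systems to curves}\label{sec-4}
\subsection{The commutation relations}
Let $(H_i)$ be a Gaudin system, lifted as in \eqref{e-lift}. For
$i\neq j$ choose $l\neq i,j$, and let $\Omega_{ij}$ be the coefficient
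of $S_l$ in \eqref{e-bracket}. It is a function of $x,S_i,S_j$,
bilinear in the spins. The difference $\{H_i,H_j\}-(\mu,\Omega_{ij})$
vanishes on $\mu=0$ and does not involve $S_l$, so it is zero.
Comparing coefficients, we obtain for distinct $i,j,k$
\begin{gather}
D_iX_j-D_jX_i=[\Omega_{ij},x],\label{e-1}\\
D_iM_{kj}-D_jM_{ki}-[M_{ki},M_{kj}]=\Omega_{ij}.\label{e-2}
\end{gather}
For distinct $i,j,l$ we also have
\begin{equation}\label{e-3}
D_i\Omega_{jl}+D_j\Omega_{li}+D_l\Omega_{ij}=0 .
\end{equation}
Indeed $D_i\mu=0$, so by the Jacobi identity the left side pairs to
zero with $\mu$. Now take the coefficient of a fourth spin.

Fix a subalgebra $\mathfrak s\cong\mathfrak{sl}_2$ of $\g$. Restrict the
arguments to $\mathfrak s$ and project the values orthogonally onto
$\mathfrak s$. Then every equivariant bilinear map $\g\times\g\to\g$
becomes a multiple of the bracket. In particular $\Omega_{ij}|_{x=0}$
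becomes $\beta_{ij}[S_i,S_j]$, with $\beta_{ij}=\beta_{ji}\in\C$. For
$i\neq j$ and $q\in Q$ define
\begin{equation}\label{e-R}
R_{ij}=e_ie_j-\alpha_{ij}e_i-\alpha_{ji}e_j+\beta_{ij},\qquad
\tilde q=\sum_{i\neq j}q_{ij}R_{ij}.
\end{equation}

\begin{theorem}\label{t-2}
Let $v$ be admissible.
\begin{enumerate}
\item[(i)] Two Gaudin systems with symbol $v$ are equivalent if and
only if they have the same couplings.
\item[(ii)] For a Gaudin system with symbol $v$, the elements
$\tilde q$ lie in $\Sym W$. The equations $\tilde q=0$, $q\in Q$,
define in $W^*$ the complement of the marked points in a marked curve
with the same symbol and couplings as the system.
\end{enumerate}
\end{theorem}

\subsection{Uniqueness}
Write $H_i^0=(y,v_iS_i)$, and let $\partial_i$ be the derivative in $x$
in the direction $v_iS_i$. We need a Poincar\'e lemma in which no
condition is imposed for equal indices.

\begin{lemma}\label{l-poincare}
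Let $J$ be $1$-redundant. Let $P_j(x,S_j)$, $j\in J$, be vector valued
polynomials, linear in $S_j$ and homogeneous of degree $d\geq1$ in
$x$. If $\partial_iP_j=\partial_jP_i$ for all $i\neq j$ in $J$, then
there is a unique $f(x)$, homogeneous of degree $d+1$, with
$P_j=\partial_jf$. It is equivariant if the $P_j$ are.
\end{lemma}
\begin{proof}
On $\g^J$, with coordinates $s_j$, put $x=\sum v_js_j$ and consider the
$1$-form $P=\sum P_j(x,ds_j)$. The hypothesis says that
$dP=\sum_j\omega_j$, where $\omega_j$ is a $2$-form involving only
$ds_j$.

The coefficients of $P$ are constant along $\g\otimes W_J$. So $dP$
vanishes on any two vectors of this subspace. Take the vectors
$a\otimes w$ and $b\otimes w'$, with $w,w'$ as in Lemma
\ref{l-rel}(i). We get $\omega_i(a,b)=0$. Thus $P=df$, with $f$
homogeneous of degree $d+1$.

The derivative of $f$ along a vector of $\g\otimes W_J$ has zero
differential and is homogeneous of degree $d\geq1$, so it vanishes.
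Hence $f$ is a function of $x$. It is unique because $J$ spans, and
uniqueness gives equivariance.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}(i)]
An element of $\cP$ of degree one and order $m\geq1$ has the form
$F=(y,\varphi)+\sum_k(S_k,f_k)$. Here $\varphi$ and $f_k$ are
equivariant polynomials in $x$ of degrees $m+1$ and $m$. The
transformation $\exp\{F,\cdot\}$ leaves the terms of $H_i$ of order
less than $m$ unchanged. From the term of order $m$ it subtracts
\begin{equation}\label{e-gauge}
\{H_i^0,F\}=(y,\partial_i\varphi)+\sum_k(S_k,\partial_if_k)+(y,v_i[S_i,f_i]).
\end{equation}
For $m=1$ the $f_k$ are given by arbitrary $\ell_k\in U^*$, and
$\partial_if_k=\ell_k(v_i)S_i$. So equivalent systems have the same
couplings.

Conversely, let two systems have the same couplings and agree in
orders less than $m$. Let $h_i$ be their difference in order $m$.
Within this proof, $X_i$ and $M_{ki}$ denote the coefficients of a
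lift of $h_i$. They have degrees $m$ and $m-1$ in $x$. Linearizing
\eqref{e-bracket} at $H^0$ and arguing as for \eqref{e-1} and
\eqref{e-2}, we find functions $\Omega_{ij}$ with
\begin{gather}
\partial_iX_j-\partial_jX_i+v_j[M_{ji},S_j]-v_i[M_{ij},S_i]=[\Omega_{ij},x],\label{e-l1}\\
\partial_iM_{kj}-\partial_jM_{ki}=\Omega_{ij}\qquad(k\neq i,j).\label{e-l2}
\end{gather}
We remove $h_i$ in three steps.

\emph{Step 1: we can make $M_{ki}=0$ for all $k\neq i$.} For $m=1$ this
follows from \eqref{e-triv} and \eqref{e-gauge}. Let $m\geq2$. Choose
the lifts so that $M_{ni}=0$ for $i\neq n$. Then $\Omega_{ij}=0$ for
$i,j\neq n$, by \eqref{e-l2}.

For each $k\neq n$, apply Lemma \ref{l-poincare} to
$J=E\smallsetminus\{k,n\}$. It gives $f_k$ with $M_{kj}=\partial_jf_k$
for $j\in J$. After the gauge transformation with
$F=\sum_{k\neq n}(S_k,f_k)$, the only off-diagonal coefficients left
are the $M_{kn}$.

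Now \eqref{e-l2} gives $\partial_j(M_{kn}-M_{k'n})=0$ for
$j\neq k,k',n$. These indices $j$ span and $m-1\geq1$, so
$M_{kn}=M_{k'n}$. A change of the lift of $h_n$ removes this common
value.

\emph{Step 2: we can also make $X_i=0$.} After Step 1 we have
$\Omega_{ij}=0$, and \eqref{e-l1} reads
$\partial_iX_j=\partial_jX_i$. Lemma \ref{l-poincare} gives
$X_j=\partial_j\varphi$. Apply the gauge transformation with
$F=(y,\varphi)$.

\emph{Step 3.} Now $h_i=(S_i,M_{ii})$ depends only on $x$ and $S_i$,
and commutativity gives $\partial_ih_j=\partial_jh_i$. This holds on
the unreduced space, since it involves only two spins. The two sides
have different degrees in $S_i$, so both vanish. As
$E\smallsetminus\{i\}$ spans, $h_i$ does not depend on $x$. Hence
$h_i=0$ if $m\geq2$, and $h_i$ is a multiple of $(S_i,S_i)$ if $m=1$.

We conclude by induction on $m$. The product of the successive gauge
transformations converges, because their orders tend to infinity.
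\end{proof}

\subsection{Three identities}
We evaluate \eqref{e-1}--\eqref{e-3} at $x=0$, with spins in
$\mathfrak s$, and project onto $\mathfrak s$. By \eqref{e-zero}, at
$x=0$ we have $D_ix=v_iS_i$ and $D_iS_j=-\alpha_{ji}[S_i,S_j]$. The
parts of $X_j$ and $M_{kj}$ that are linear in $x$, evaluated at
$x=uS$ with $u\in U$ and $S\in\mathfrak s$, become $A_j(u)[S,S_j]$ and
$m_{kj}(u)[S,S_j]$. Here $A_j\in\operatorname{End}U$ and
$m_{kj}\in U^*$. Equations \eqref{e-1} and \eqref{e-2} give
\begin{gather}
\alpha_{ij}v_i+\alpha_{ji}v_j=A_i(v_j)+A_j(v_i),\label{e-A}\\
\beta_{ij}=\alpha_{ki}\alpha_{ij}+\alpha_{kj}\alpha_{ji}-\alpha_{ki}\alpha_{kj}
+m_{kj}(v_i)+m_{ki}(v_j).\label{e-B}
\end{gather}

Put $\Gamma_{ijl}=\alpha_{ij}\beta_{il}+\alpha_{ji}\beta_{jl}$, which is
symmetric in $i,j$. In \eqref{e-3}, the terms in which the derivations
act on the spins add up to
\[
-\Gamma_{ijl}[[S_i,S_j],S_l]-\Gamma_{jli}[[S_j,S_l],S_i]-\Gamma_{lij}[[S_l,S_i],S_j].
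\]
The other three terms are derivatives of $\Omega_{jl}$, $\Omega_{li}$,
$\Omega_{ij}$ in $x$. They are linear in $v_i$, $v_j$, $v_l$
respectively. Let $h,e,f$ be the standard basis of $\mathfrak s$. Put
$S_i=S_l=h$ and $S_j=e$, and take the coefficient of $e$. We get
\begin{equation}\label{e-C}
\Gamma_{ijl}-\Gamma_{jli}=\ell_{jl}(v_i)+\ell'_{li}(v_j)+\ell''_{ij}(v_l),
\end{equation}
with linear forms on $U$ that depend only on the displayed indices.

These identities play the role of the Poincar\'e--Birkhoff--Witt
conditions for inhomogeneous quadratic algebras \cite{BG}, as the next
lemma shows. We will not need $B^0$ to be Koszul.

\begin{lemma}\label{l-syz}
For $q\in Q$ we have $\tilde q\in\Sym W$. If $\sum_sw^sq^s=0$ in
$\Sym^3W$, with $w^s\in W$ and $q^s\in Q$, then
$\sum_sw^s\tilde q^s=\tilde q'$ for some $q'\in Q$.
\end{lemma}
\begin{proof}
The matrix $q$ has zero diagonal and rows in $W$. So \eqref{e-A} gives
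$\sum q_{ij}(\alpha_{ij}v_i+\alpha_{ji}v_j)=0$. This says that the
linear part of $\tilde q$ lies in $W$.

Let $t_{ijl}=\sum_sq^s_{ij}w^s_l$. This tensor lies in $W^{\otimes3}$,
is symmetric in $i,j$, and satisfies $t_{iil}=0$ and
$t_{ijl}+t_{jli}+t_{lij}=0$. Hence it vanishes whenever two indices
coincide. Contraction with $t$ over distinct indices therefore kills
two kinds of expressions:
\begin{enumerate}
\item[(a)] those that are totally symmetric in $i,j,l$;
\item[(b)] those of the form $\ell_{jl}(v_i)$ with $\ell_{jl}$ linear,
and likewise with the indices permuted.
\end{enumerate}
By \eqref{e-C} and (b), the expressions $\Gamma_{ijl}$, $\Gamma_{jli}$
and $\Gamma_{lij}$ have the same contraction with $t$. Their sum is
totally symmetric, so this contraction is zero.

Expanding \eqref{e-R} and using \eqref{e-B} with $k=l$, we find for
distinct $i,j,l$
\begin{align*}
R_{ij}e_l+\alpha_{ij}R_{il}+\alpha_{ji}R_{jl}
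={}&e_ie_je_l-\alpha_{ij}\alpha_{il}e_i-\alpha_{ji}\alpha_{jl}e_j-\alpha_{li}\alpha_{lj}e_l\\
&+\bigl(m_{lj}(v_i)+m_{li}(v_j)\bigr)e_l+\Gamma_{ijl}.
\end{align*}
The first line on the right is totally symmetric, so contraction with
$t$ kills the whole right side. Thus
\[
\sum_sw^s\tilde q^s=\sum t_{ijl}R_{ij}e_l=\sum_{i\neq j}q'_{ij}R_{ij}
\]
for some symmetric matrix $q'$ with zero diagonal. The left side lies
in $\Sym W$, and so does its quadratic part $q'$. Hence $q'\in Q$.
\end{proof}

\subsection{Construction of the curve}
\begin{proof}[Proof of Theorem \ref{t-2}(ii)]
Fix $k$ and use the notation of \eqref{e-split}. We construct a
homomorphism $\pi_k\colon\Sym W\to\C((z_k))$ that kills all $\tilde q$
and satisfies $\pi_k(w^0)=1/z_k$ and $\pi_k(W^k)\subset\C[[z_k]]$.

The $k$th coordinate of the linear part of $\tilde q$ is
$-2\sum_jq_{kj}\alpha_{kj}$. For $q\in Q^k$ it is zero, so
$\tilde q\in\Sym W^k$. For $q=w^0w+q_w$ we have $q_{kj}=w_j/2$, so
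\[
\tilde q=w^0\bigl(w-\varepsilon_k(w)\bigr)+r_w,\qquad r_w\in\Sym W^k.
\]
The equations
\[
\pi_k(w)=\varepsilon_k(w)-z_k\,\pi_k(r_w),\qquad w\in W^k,
\]
have a unique solution in $\C[[z_k]]$, found by iteration. This defines
$\pi_k$. By construction $\pi_k(\tilde q)=0$ for $q$ in the second
summand of \eqref{e-split}. Let $\mathfrak a\subset\C[[z_k]]$ be the
ideal generated by the $\pi_k(\tilde q)$, $q\in Q^k$. It contains
$\pi_k(\tilde q)$ for all $q\in Q$. We must show that $\mathfrak a=0$.

Let $q\in Q^k$ and write $q=\sum_su^sw^s$ with $u^s,w^s\in W^k$. Then
\[
w^0q=\sum_su^s(w^0w^s+q_{w^s})-\sum_su^sq_{w^s}.
\]
The last sum lies in $\Sym^3W^k\cap I_E=(I_{E\smallsetminus\{k\}})_3$.
This space equals $W^kQ^k$ by Lemma \ref{l-quad}(i). Thus
$w^0q\in W^kQ$. By Lemma \ref{l-syz}, $w^0\tilde q$ is a linear
combination of elements $\tilde q'$ and $w\tilde q'$ with $q'\in Q$ and
$w\in W^k$. Applying $\pi_k$ gives $\pi_k(\tilde q)/z_k\in\mathfrak a$.
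So $\mathfrak a\subset z_k\mathfrak a$, and therefore $\mathfrak a=0$.

The homomorphism $\pi=(\pi_k)\colon\Sym W\to K$ satisfies the
hypotheses of Lemma \ref{l-flat}. Its image is isomorphic to
$\Sym W/(\tilde q:q\in Q)$ and is the algebra $B$ of a marked curve with
symbol $v$. For $w\in W^k$, the function $f_w=\pi(w)$ takes the value
$\varepsilon_k(w)$ at $p_k$. So the curve has the given couplings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
By Theorem \ref{t-2}(ii), a Gaudin system with admissible symbol has
the couplings of a marked curve. By Proposition \ref{p-hitchin} and
Theorem \ref{t-2}(i), it is equivalent to the Hitchin--Gaudin system
of that curve. The same two results show that the equivalence class of
a Hitchin--Gaudin system depends only on the curve and determines its
couplings. By Proposition \ref{p-torelli} it determines the curve.

Finally let $C$ be a smooth marked curve. Suppose that the $v_i$,
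$i\in J$, lie in a subspace of codimension $c\geq1$. By Serre duality,
at least $c$ independent holomorphic differentials vanish at all
$p_i$, $i\in J$. Clifford's theorem gives $|J|\leq2g-2c$. If
$n\geq2g+3$, the subspace therefore omits at least $2c+3$ of the $v_i$.
\end{proof}

\section{The holonomy Lie algebra in genus $g$}\label{sec-5}
For $g\geq1$ the role of the Kohno--Drinfeld Lie algebra is played by
Bezrukavnikov's Lie algebra $\mathfrak t_{g,n}$ \cite{Bez,Enriquez}. It
has generators $x^i_a$, $y^i_a$ and $t_{ij}$, with the following
relations for distinct $i,j,k$:
\begin{gather*}
[x_a^i,x_b^j]=[y_a^i,y_b^j]=0,\qquad
[x^i_a,y^j_b]=\delta_{ab}t_{ij},\qquad t_{ij}=t_{ji},\\
\sum_a[x^i_a,y^i_a]=-\sum_{j\neq i}t_{ij},\qquad
[x^k_a,t_{ij}]=[y^k_a,t_{ij}]=0.
\end{gather*}
In its completion consider elements
\begin{equation}\label{e-K}
K_i=\sum_aP_{ia}(\operatorname{ad}x^i)\,y^i_a
+\sum_{j\neq i}T_{ij}(\operatorname{ad}x^i)\,t_{ij},
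\end{equation}
where $P_{ia}$ and $T_{ij}$ are power series in $g$ noncommuting
variables. The coefficients of Enriquez's connection on the
configuration space of a smooth curve are commuting elements of this
form \cite{Enriquez,DS}. Here is a converse.

\begin{cor}\label{c-hol}
Suppose that the elements \eqref{e-K} commute and that the vectors
$v_i=(P_{ia}(0))_a$ form an admissible symbol. Then there is a unique
marked curve with symbol $v$ and couplings $\alpha_{ki}=T_{ik}(0)$. For
every simple $\g$, the substitution
\[
x^i_a\mapsto(S_i,x_a),\qquad y^i_a\mapsto(S_i,y_a),\qquad t_{ij}\mapsto-(S_i,S_j)
\]
turns the $K_i$ into a Gaudin system equivalent to the Hitchin--Gaudin
system of this curve.
\end{cor}
\begin{proof}
On $\mu=0$ we have
\[
\sum_a\{(S_i,x_a),(S_i,y_a)\}=(1-g)(S_i,S_i)+\sum_{j\neq i}(S_i,S_j).
\]
The other relations are immediate. So the substitution defines a
homomorphism from $\mathfrak t_{g,n}$ to $\cP$ modulo the span of the
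Casimirs.

Let $H_i\in\cP$ be obtained from \eqref{e-K} by the substitution. The
series converges, because the bracket with $(S_i,x_a)$ raises the
order by one. This bracket also preserves the degree and the property
of vanishing for $S_i=0$. The brackets $\{H_i,H_j\}$ have degree three
and are combinations of Casimirs, so they vanish. Thus $(H_i)$ is a
Gaudin system with the stated symbol and couplings, and Theorem
\ref{t-1} and Proposition \ref{p-torelli} apply.
\end{proof}

\section{Examples and non-principal Gaudin subalgebras}\label{sec-6}
\emph{Genus zero.} The symbol is zero, and admissibility is
automatic. For a smooth curve we may take $\alpha_{ki}=1/(z_k-z_i)$,
where the $z_i$ now denote the positions of the marked points. Then
$\beta_{ij}=0$, and the equations $R_{ij}=0$ are the partial fraction
identities for the functions $e_i=1/(z-z_i)$. We recover Gaudin's
hamiltonians.

\emph{Genus one.} A symbol is admissible when at least five of the
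$v_i$ are nonzero. For points $z_i$ on an elliptic curve we may take
$v_i=1$ and $\alpha_{ki}=\zeta(z_k-z_i)$. Equation \eqref{e-B} is then
the classical identity
\[
(\zeta(a)+\zeta(b)+\zeta(c))^2=\wp(a)+\wp(b)+\wp(c),\qquad a+b+c=0.
\]
Theorem \ref{t-1} says that for $n\geq5$ all Gaudin systems with this
symbol come from curves of arithmetic genus one.

Some restriction on the symbol is needed. If we allow $g=1$ and $n=2$,
then for any invariant series $f(x)$ the functions
\[
H_1=(y,S_1)+f(x)(S_1,S_2),\qquad H_2=-H_1
\]
form a Gaudin system, because $(y,S_1+S_2)=0$ on $\mu=0$. In that case
commutativity imposes no condition on $f$. We do not claim that the
bound $n\geq2g+3$ is optimal.

\emph{Genus three.} By analogy with \cite{AFV2}, call a Gaudin
subalgebra \emph{principal} if its symbol and couplings are limits of
those of smooth curves. For a smooth curve of genus three, $v_i$
represents the image of $p_i$ under the canonical map. So for every
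principal subalgebra some nonzero quartic form vanishes at all the
$v_i$.

For $n\geq15$ a general symbol is admissible and admits no such form.
The hamiltonians $H_i^0=(y,v_iS_i)$ nevertheless commute, so they span
a non-principal Gaudin subalgebra. The affine part of its curve is
$\operatorname{Spec}B^0$, a union of $n$ concurrent lines of the kind
shown by Pinkham to be non-smoothable \cite{Pinkham}. Thus
non-principal subalgebras occur in higher genus, as they do for the
root systems $B_n$. When the symbol is admissible, Theorem \ref{t-1}
accounts for all of them.

Our classification concerns formal germs at $x=0$ and is a bijection
of isomorphism classes. Unlike the result of \cite{AFV1} in genus
zero, it does not produce the whole Deligne--Mumford
compactification: the only stable curves it includes are those with
admissible symbol and a marked point on every component.

\end{document}
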